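\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\bs}{\backslash}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
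\newcommand{\conj}{\overline}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Residual finiteness for central extensions of ball quotient groups beyond geodesic divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gam<\PU(n,1)$ be a cocompact congruence arithmetic lattice of simple type, $n\ge 2$. We determine, in terms of poles of $L$-functions, exactly which classes in $H^2(\Gam,\bbZ)$ become sums of cup products on a congruence subgroup. As a consequence, the central extension of $\Gam$ attached to any holomorphic line bundle is residually finite. For $n=2$, Stover and Toledo proved this for classes in the span of the totally geodesic divisors.

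We also show that for $n=2$ every commensurability class has central extensions whose center is not detected by any virtually nilpotent quotient. Using a different kind of quotient, we prove residual finiteness for all transcendental classes on an infinite family of compact ball quotient surfaces, including noncongruence ones, and for all integral classes on one of them.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Every central extension of a closed orientable surface group by $\bbZ$ is residually finite. One explanation is that the characteristic class is a cup product of classes of degree one, so the center survives in a Heisenberg quotient. Stover and Toledo \cite{ST} carried this argument over to quotients of the complex ball $\bbB^n$.

To state their result, write $\wt{\Gam}_\phi$ for the central extension of $\Gam$ by $\bbZ$ with class $\phi\in H^2(\Gam,\bbZ)$, and $\wt{\Gam}_{\phi,d}$ for its reduction modulo $d$. Suppose that $X=\Gam\bs\bbB^n$ is smooth and compact, with $\Gam$ a congruence arithmetic lattice of simple type. By \cite[Thm.~1.2]{ST}, all these groups are residually finite when $n\ge4$, when $n=3$ and $\phi$ has type $(1,1)$, and when $n=2$ and $\phi$ is in the span of the totally geodesic divisors. The case of the canonical class was found independently by Hill \cite{Hill}, who has since treated that class for nonuniform arithmetic lattices in dimension two \cite{Hill2}. Stover \cite{Stover} gave analogues in higher degree, without enlarging the range in degree two.

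The hypothesis is most restrictive for surfaces, where geodesic curves need not even span the N\'eron--Severi group \cite{BR}. Our first result removes the need for them.

\begin{thm}\label{thm:Line}
Let $X=\Gam\bs\bbB^n$, $n\ge2$, be smooth and compact, with $\Gam$ a congruence arithmetic lattice of simple type. If $\phi$ is the Chern class of any holomorphic line bundle on $X$, then $\wt{\Gam}_\phi$ is linear and residually finite, and $\wt{\Gam}_{\phi,d}$ is residually finite for all $d$.
\end{thm}

In particular, given any smooth divisor on $X$ and any $d\ge 2$, some finite \'etale cover of $X$ has a cyclic $d$-fold cover branched along the preimage of the divisor; see \cite[\S2]{ST}. Theorem~\ref{thm:Line} is deduced from the following description of the classes to which the method of \cite{ST} applies. It holds in all dimensions and for all Hodge types. The notation is explained in \S\ref{ssec:Cohom}; in particular $E/F$ is the CM extension defining $\Gam$ and $\tau_1$ is the noncompact place.

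\begin{thm}\label{thm:Exact}
For $X$ as in Theorem~\ref{thm:Line} and $\phi\in H^2(X,\bbZ)$, the following are equivalent:
\begin{enumerate}
\item On some congruence cover of $X$, the class $\phi$ is rationally a sum of cup products of classes of degree one.
\item For each automorphic representation $\pi$ involved in $\phi$, say of type $(a,b)$ with $a+b=2$, there is a unitary Hecke character $\chi$ of $E$, trivial on $\bbA_F^\times$ and with $\chi_{\tau_1}(z)=(z/|z|)^{b-a}$, such that the partial $L$-function $L^S(s,\pi\times\chi^{-1})$ has a pole at $s=n/2$.
\end{enumerate}
When these hold, $\phi$ satisfies the conclusions of Theorem~\ref{thm:Line}.
\end{thm}

One could hope to reach the remaining classes by allowing noncongruence covers and nilpotent quotients of higher step. This is not possible.

\begin{thm}\label{thm:NoNilp}
Every cocompact arithmetic lattice of simple type in $\PU(2,1)$ has a finite index subgroup $\Gam$ with the following property. For every integral class $\phi$ outside a proper subspace of $H^2(\Gam,\bbQ)$, the central $\bbZ$ has finite image in every virtually nilpotent quotient of $\wt{\Gam}_\phi$.
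\end{thm}

Thus other quotients are needed to remove the hypothesis on $\phi$ in dimension two. We find some in one commensurability class. Call a class on a surface \emph{transcendental} if it has degree zero on every algebraic curve.

\begin{thm}\label{thm:Fibered}
There is an infinite family of torsion-free cocompact arithmetic lattices $\Gam<\PU(2,1)$, with $h^{2,0}$ unbounded and with infinitely many noncongruence members, such that $\wt{\Gam}_\phi$ and all $\wt{\Gam}_{\phi,d}$ are residually finite for every transcendental $\phi\in H^2(\Gam,\bbZ)$. For one member, with Euler number $15$ and $h^{2,0}\ge6$, the same holds for every $\phi\in H^2(\Gam,\bbZ)$.
\end{thm}

We briefly describe the proofs. For Theorem~\ref{thm:Exact}, a pole at $n/2$ means that $\pi$ has a nonzero theta lift to a unitary group in two variables. The values of that lift at CM points are the inner products of $\pi$ with wedge products of two one-forms. This factorization of theta classes is due to Bergeron, Millson, and Moeglin \cite{BMM}, and it also underlies the argument of Bergeron in \cite[Thm.~3.4]{ST}. Their surjectivity theorem assumes $3(a+b)+|a-b|<2(n+1)$, which excludes all of $H^2$ for $n=2$ and $H^{2,0}$ for $n=3$. We replace this inequality by the condition on $\chi_{\tau_1}$. For $n=2$, the connection between poles, theta lifts, and endoscopy goes back to Gelbart, Rogawski, and Soudry \cite{GRS}, and we check the condition for divisor classes using work of Blasius and Rogawski \cite{BR}.

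For Theorem~\ref{thm:NoNilp} we exhibit a Galois representation in $H^2$ that cannot be built from abelian varieties. The obstruction is an $\ell$-adic variant of one used by Deligne for Hodge structures \cite{Deligne}. For Theorem~\ref{thm:Fibered} we use the fundamental group of a family of Jacobians in place of that of the Albanese variety.

\begin{rem}
We do not decide whether $\wt{\Gam}_\phi$ is residually finite for all $\Gam$ and $\phi$. In particular, Theorem~\ref{thm:NoNilp} does not say that any extension fails to be residually finite. Lattices that are not of simple type are not treated here.
\end{rem}

\section{Residual finiteness, divisibility, and nilpotent quotients}\label{sec:RF}

\subsection{Virtually divisible classes}

All groups in this subsection are of type $FP_\infty$.

\begin{defn}
A class $\phi\in H^2(\Gam,\bbZ)$ is \emph{virtually divisible} if for each $d\ge1$ its restriction to some finite index subgroup is divisible by $d$.
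\end{defn}

\begin{lem}\label{lem:Div}
The virtually divisible classes form the preimage in $H^2(\Gam,\bbZ)$ of a subspace $\calD(\Gam)\subseteq H^2(\Gam,\bbQ)$. Moreover:
\begin{enumerate}
\item These subspaces are preserved by pullback, and a class lies in $\calD(\Gam)$ if its restriction to a finite index subgroup $\Gam'$ lies in $\calD(\Gam')$.
\item Cup products of degree one classes lie in $\calD(\Gam)$.
\item If $\Gam$ is a closed surface group, or an extension of one by $\bbZ^r$, then $\calD(\Gam)=H^2(\Gam,\bbQ)$.
\item If $\Gam$ is residually finite and $\phi$ is virtually divisible, then $\wt{\Gam}_\phi$ and all $\wt{\Gam}_{\phi,d}$ are residually finite.
\end{enumerate}
\end{lem}

\begin{proof}
The virtually divisible classes form a subgroup. A torsion class is the Bockstein of a character of finite order, so it vanishes on a finite index subgroup. If $k\phi$ is virtually divisible with $k\neq0$, then $k\phi=kd\psi$ on a finite index subgroup. There $\phi-d\psi$ is torsion, so $\phi=d\psi$ on a further finite index subgroup. This proves the first assertion, and (1) is clear.

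For (2), a class in $H^1(\Gam,\bbZ)$ is divisible by $d$ on the kernel of its reduction modulo $d$. The groups in (3) are good in the sense of Serre \cite[\S I.2.6]{Serre}, so each class in $H^2(\Gam,\bbZ/d)$ vanishes on a finite index subgroup. In (4), the group $\wt{\Gam}_{\phi,d}$ has a finite index subgroup $\Gam'\times\bbZ/d$, and $\wt{\Gam}_\phi$ embeds in $\prod_d\wt{\Gam}_{\phi,d}$.
\end{proof}

\subsection{Nilpotent quotients}

The next lemma is a standard consequence of formality. Compare \cite[Thm.~2.16]{ST}, which treats two-step quotients of arbitrary closed aspherical manifold groups.

\begin{lem}\label{lem:Nilp}
Let $X$ be a compact aspherical K\"ahler manifold with fundamental group $\Gam$. If the central $\bbZ$ injects into a virtually nilpotent quotient of $\wt{\Gam}_\phi$, then $\phi$ is rationally a sum of cup products on some finite cover of $X$.
\end{lem}

\begin{proof}
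If $N$ is the quotient, then $\phi$ is the pullback of the class of the central extension $N\to N/\bbZ$. On a finite cover $Y$ it is therefore pulled back from a finitely generated torsion-free nilpotent group. Hence it comes from $H^2$ of the $1$-minimal model $\mathcal M$ of $Y$. By formality \cite{DGMS}, the map $H^*(\mathcal M)\to H^*(Y,\bbR)$ is induced by an algebra homomorphism $\mathcal M\to H^*(Y,\bbR)$. Since $\mathcal M$ is generated in degree one, the lemma follows.
\end{proof}

\section{Theta series and the cup product}\label{sec:Theta}

\subsection{Cohomology of congruence lattices}\label{ssec:Cohom}

Let $F\neq\bbQ$ be totally real, let $E/F$ be a CM extension, and let $V$ be a hermitian space over $E$ of dimension $n+1\ge3$. We assume that $V$ has signature $(n,1)$ at $\tau_1$ and is positive definite at the other real places. Write $\bbA=\bbA_F$ and $G=\U(V)$, so $G(F)\bs G(\bbA)$ is compact. For small compact open subgroups $K<G(\bbA_f)$ set
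\[
S(K)=G(F)\bs\big(\bbB^n\times G(\bbA_f)\big)/K,\qquad \bfH^j=\varinjlim_K H^j(S(K),\bbC).
\]
Let $\bfC\subseteq\bfH^2$ be the span of the cup products of elements of $\bfH^1$.

A congruence ball quotient $X$ of simple type is covered by a component of some $S(K)$. We view $\phi\in H^2(X,\bbZ)$ in $\bfH^2$ by pulling back to this component and extending by zero. For $K'$ normal in $K$, the group $K$ permutes transitively the components of $S(K')$ above a given component of $S(K)$. Therefore condition (1) of Theorem~\ref{thm:Exact} holds if and only if $\phi\in\bfC$.

Fix a splitting $V_{\tau_1}=V_+\oplus V_-$ into positive and negative subspaces, and let $K_\infty$ be its stabilizer in $G_\infty=G(F\otimes\bbR)$. The holomorphic tangent space of $\bbB^n$ is $\frakp^+=V_+\otimes V_-^*$, and $\frakp^-$ is its dual. Differential $j$-forms are $K_\infty$-maps from $\bigwedge^j(\frakp^+\oplus\frakp^-)$ to smooth functions on $G(F)\bs G(\bbA)$. Primitive two-forms correspond to the three irreducible representations
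\[
\sig_{2,0}=\textstyle\bigwedge^2\frakp^+,\qquad \sig_{1,1}=\ker(\frakp^+\otimes\frakp^-\to\bbC),\qquad \sig_{0,2}=\bigwedge^2\frakp^-.
\]
For each of them there is a unique irreducible unitary representation $A(a,b)$ of $G_\infty$ that contains $\sig_{a,b}$ and has Casimir eigenvalue zero. It is infinite dimensional and contains $\sig_{a,b}$ once \cite[Ch.~VI]{BW}.

By an automorphic representation of $G$ we mean an irreducible closed subspace $\pi$ of $L^2(G(F)\bs G(\bbA))$. It has \emph{type $(a,b)$} if $\pi_\infty\cong A(a,b)$. In that case the $G(\bbA_f)$-smooth vectors of $\Hom_{K_\infty}(\sig_{a,b},\pi)$ form a space $H(\pi)\cong\pi_f$ of harmonic forms. By Matsushima's formula, these are exactly the irreducible $G(\bbA_f)$-submodules of the primitive $(a,b)$-part of $\bfH^2$. Letting $\bfH[\pi]$ be the sum of the $H(\pi')$ with $\pi'\cong\pi$, and $\om$ the K\"ahler class, we get an orthogonal decomposition
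\[
\bfH^2=\bfH^0\om\oplus\bigoplus_{[\pi]}\bfH[\pi].
\]
We say that $\pi$ is \emph{involved in} $\phi$ if $\phi$ has a nonzero component in $\bfH[\pi]$. The subspace $\bfC$ is stable under $G(\bbA_f)$ and the Hodge decomposition, and it contains $\bfH^0\om$ by \cite[Cor.~3.6]{ST}. Hence
\begin{equation}\label{eq:C}
\bfC=\bfH^0\om\oplus\bigoplus_{[\pi]}\big(\bfC\cap\bfH[\pi]\big).
\end{equation}
Finally, $L^S(s,\pi\times\chi^{-1})$ denotes the standard $L$-function with a sufficiently large finite set $S$ of places omitted.

\subsection{The Weil representation}\label{ssec:Weil}

We recall some standard facts; see \cite{Howe,BMM}. Fix a nontrivial character of $F\bs\bbA$, and let $\epsilon$ be the quadratic character attached to $E/F$. Suppose that $W$ is a skew-hermitian space over $E$ and that $\chi$ is a unitary Hecke character of $E$ restricting to $\epsilon^{\dim W}$ on $\bbA^\times$. After a choice of splitting character for $\U(W)$, these determine a Weil representation $\calS(W,\chi)$ of $G(\bbA)\times\U(W)(\bbA)$ and theta series $\theta(g,h;\varphi)$ for $\varphi\in\calS(W,\chi)$. We normalize so that $W=0$ gives the character of $G(\bbA)$ with base change $\chi\circ\det$. As representations of $G(\bbA)$,
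\[
\calS(W_1\oplus W_2,\chi_1\chi_2)=\calS(W_1,\chi_1)\otimes\calS(W_2,\chi_2),
\]
and
\begin{equation}\label{eq:Product}
\theta(g,1;\varphi_1\otimes\varphi_2)=\theta(g,1;\varphi_1)\,\theta(g,1;\varphi_2).
\end{equation}

At a real place $\tau$ we use the Fock model $\calF_\tau$. Write $\chi_\tau(z)=(z/|z|)^e$ and let $(p,q)$ be the signature of $W_\tau$. For $\tau\neq\tau_1$ put $V_+=V_\tau$ and $V_-=0$. With the appropriate sign convention for $(p,q)$, the group $\U(V_+)\times\U(V_-)$ acts on $\calF_\tau$ as
\begin{equation}\label{eq:Fock}
\Sym\big((V_+\oplus V_-^*)^{\oplus p}\oplus(V_+^*\oplus V_-)^{\oplus q}\big)\otimes{\det}_+^{(e+p-q)/2}\,{\det}_-^{(e-p+q)/2}.
\end{equation}
We need two facts about the Lie algebra actions.
\begin{enumerate}
\item[(F1)] If $(p,q)=(1,0)$ at $\tau_1$, then $\frakp^-$ lowers polynomial degree by two. If $(p,q)=(0,1)$, then $\frakp^+$ does.
\item[(F2)] If $(p,q)=(1,1)$, let $Q_\pm\in V_\pm\otimes V_\pm^*$ be the invariant quadratic polynomials. For each sign, some element of the complexified Lie algebra of $\U(W_\tau)$ acts as multiplication by $Q_\pm$ plus an operator lowering degree by two.
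\end{enumerate}

Suppose that $W$ is a line. Call $\chi$ \emph{adapted} to $W$ if $e=q-p$ at every real place. Adapted characters exist, since any character of $\U(1)(F\otimes\bbR)$ extends to the compact group $\U(1)(F)\bs\U(1)(\bbA)$. If $\chi$ is adapted, then $1\in\calF_\tau$ is invariant for $\tau\neq\tau_1$. At $\tau_1$, the linear polynomials contain a copy of $\frakp^+$ if $(p,q)=(1,0)$, and of $\frakp^-$ if $(p,q)=(0,1)$. Each finite vector $\varphi_f$ thus gives a one-form
\[
\xi:\frakp^\pm\lra C^\infty(G(F)\bs G(\bbA)),\qquad v\longmapsto\theta(\,\cdot\,,1;v\otimes1\otimes\varphi_f).
\]
By (F1) it is holomorphic or antiholomorphic, hence closed. We call these \emph{theta one-forms}. They are the special theta lifts of degree one in \cite{BMM}, and they span $\bfH^1$ for all $n\ge2$; see \cite[\S7]{BMM} and the proof of \cite[Thm.~3.4]{ST}.

\subsection{Products of theta one-forms}

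We say that $\pi$ \emph{pairs with} $(W,\chi)$ if some $\theta(\,\cdot\,,h;\varphi)$ with $\varphi\in\calS(W,\chi)$ is not orthogonal to $\pi$.

\begin{prop}\label{prop:Wedge}
Let $\pi$ have type $(a,b)$. Then $H(\pi)$ is not orthogonal to $\bfC$ if and only if $\pi$ pairs with some $(W,\chi)$ with $\dim W=2$ and $\chi_{\tau_1}(z)=(z/|z|)^{b-a}$.
\end{prop}

\begin{proof}
If $H(\pi)$ is not orthogonal to $\bfC$, then it is not orthogonal to the wedge product of two theta one-forms, attached to $(W_1,\chi_1)$ and $(W_2,\chi_2)$. Of these forms, $a$ are holomorphic and $b$ are antiholomorphic. By \eqref{eq:Product}, $\pi$ pairs with $(W_1\oplus W_2,\chi_1\chi_2)$, and $\chi_1\chi_2$ has exponent $b-a$ at $\tau_1$.

Conversely, suppose that $\pi$ pairs with $(W,\chi)$ as in the statement. Let $T_h(\varphi)$ be the orthogonal projection of $\theta(\,\cdot\,,h;\varphi)$ to $\pi$. For some $h$ the equivariant map $T_h$ is nonzero. As $\pi$ is irreducible, $T_h$ is then nonzero on $\calF[\sig]\otimes\calS_f$, where $\sig=\sig_{a,b}$, the space $\calF[\sig]$ is the $\sig$-isotypic part of $\bigotimes_\tau\calF_\tau$, and $\calS_f$ is the finite part of $\calS(W,\chi)$. In particular $\calF[\sig]\neq0$.

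\medskip\noindent\emph{Step 1: the signatures of $W$.} A highest weight of $\U(V_+)$ in $\Sym(V_+^{\oplus p}\oplus V_+^{*\oplus q})$ has at most $p$ positive and at most $q$ negative entries. For $\tau\neq\tau_1$ we have $\dim V_+\ge3$, so some entry is zero, and the only character that occurs is trivial. Since $\calF_\tau$ has an invariant vector, \eqref{eq:Fock} gives $e=q-p$ at $\tau$.

At $\tau_1$ we claim that $(p,q)=(a,b)$. If $(a,b)=(1,1)$, then $e=0$ and $\U(V_-)$ acts trivially on $\sig$. Its weights in \eqref{eq:Fock} are all negative for $(p,q)=(2,0)$ and all positive for $(p,q)=(0,2)$, so the claim holds. If $(a,b)=(2,0)$, then $e=-2$ and $\sig$ has highest weight $(1,1,0,\dots,0;-2)$. Signature $(0,2)$ is impossible because all weights of $\U(V_-)$ would be nonnegative. Signature $(1,1)$ is impossible because $(2,2,1,\dots,1)$ is not a highest weight in $\Sym(V_+\oplus V_+^*)$. The case $(a,b)=(0,2)$ is symmetric.

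Thus $e=q-p$ at every real place. Write $W=W_1\oplus W_2$ as an orthogonal sum of lines and choose $\chi_1$ adapted to $W_1$. Then $\chi_2=\chi\chi_1^{-1}$ is adapted to $W_2$.

\medskip\noindent\emph{Step 2: the lowest copy of $\sig$.} Let $\calF_0$ be the $\sig$-isotypic part of the quadratic polynomials at $\tau_1$, tensored with $1$ at the other real places. It is a single copy of $\sig$. For type $(2,0)$ it is spanned by the $2\times2$ minors in $\Sym(V_+\oplus V_+)$, and similarly for type $(0,2)$. For type $(1,1)$ it is the traceless part of $V_+\otimes V_+^*$.

By the Cauchy decomposition of $\Sym(V_+\oplus V_+)$ and the decomposition of $\Sym(V_\pm\oplus V_\pm^*)$ into invariants times harmonics, $\calF[\sig]$ is spanned by the products of $\calF_0$ with monomials in the $Q_\pm$, taken at the places where $W$ is indefinite. The action of $\U(W)$ commutes with $K_\infty$. By (F2) and induction on the degree, $\calF_0$ therefore generates $\calF[\sig]$ under the Lie algebra of $\U(W)(F\otimes\bbR)$.

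Applying that Lie algebra to $\varphi$ differentiates the function $h\mapsto T_h(\varphi)$. So if this function vanished identically for all $\varphi\in\calF_0\otimes\calS_f$, it would vanish for all $\varphi\in\calF[\sig]\otimes\calS_f$. Hence it is nonzero for some $\varphi\in\calF_0\otimes\calS_f$.

\medskip\noindent\emph{Step 3: evaluation at a CM point.} The function $h\mapsto T_h(\varphi)$ is continuous and left invariant under $\U(W)(F)$. By real approximation, $\U(W)(F)\U(W)(\bbA_f)$ is dense in $\U(W)(\bbA)$, so the function is nonzero at some $h\in\U(W)(\bbA_f)$. Absorbing $h$ into the finite part of $\varphi$ and expanding in pure tensors, we find finite vectors $\varphi_1,\varphi_2$ for $W_1,W_2$ such that $T_1$ is nonzero on $\calF_0\otimes\varphi_1\otimes\varphi_2$.

Let $\xi_1,\xi_2$ be the associated theta one-forms. By \eqref{eq:Product} and the description of $\calF_0$, the restriction of $\xi_1\wedge\xi_2$ to $\sig\cong\calF_0$ is a nonzero multiple of
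\[
v\longmapsto\theta(\,\cdot\,,1;v\otimes\varphi_1\otimes\varphi_2).
\]
Projecting its values to $\pi$ gives a nonzero $\eta\in H(\pi)$ with $\langle\xi_1\wedge\xi_2,\eta\rangle=\|\eta\|^2$. Since $\eta$ is harmonic, this inner product depends only on the class $[\xi_1]\cup[\xi_2]\in\bfC$.
\end{proof}

\subsection{Poles of $L$-functions}

The following is assembled from known results on the theta correspondence.

\begin{prop}\label{prop:Pole}
Let $\pi$ be an infinite dimensional automorphic representation of $G$, and let $\chi$ be a unitary Hecke character of $E$ that is trivial on $\bbA^\times$. Then $\pi$ pairs with $(W,\chi)$ for some plane $W$ if and only if $L^S(s,\pi\times\chi^{-1})$ has a pole at $s=n/2$.
\end{prop}

\begin{proof}
If $L^S(s,\pi\times\chi^{-1})$ has a pole at $\frac12(\dim V+1)-k>0$, then $\pi$ has a nonzero theta lift, with respect to $\chi$, to a space of even dimension at most $2k$; see \cite{Wu} and \cite[Thm.~B.4]{Liu}. Take $k=1$. Dimension zero is excluded because $\pi$ is not a character.

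Conversely, suppose that the lift of $\pi$ to $\U(W)$ is nonzero. The lift to the zero space vanishes, so by the tower property the lift to $\U(W)$ is cuspidal. Hence there is an irreducible cuspidal representation $\rho$ of $\U(W)$ whose lift to $G$ is not orthogonal to $\pi$. Let $L(s,\rho)$ be its standard $L$-function, twisted by the splitting character. The unramified theta correspondence gives
\begin{equation}\label{eq:L}
L^S(s,\pi\times\chi^{-1})=L^S(s,\rho)\prod_{j=1}^{n-1}\zeta_E^S\Big(s-\frac n2+j\Big).
\end{equation}

Since $V$ is anisotropic, the Siegel--Weil formula holds without regularization; for $n=2,3$ see \cite{Ichino}. The Rallis inner product formula then expresses inner products of lifts of $\rho$ as values at $s=n/2$ of $L^S(s,\rho)$ times a finite product of local zeta integrals, up to a nonzero constant. Each zeta integral is an entire multiple of the local $L$-factor \cite{Yamana}. For a unitary representation of a unitary group in two variables, that factor is holomorphic for $\mathrm{Re}(s)>1/2$. The lift of $\rho$ is nonzero, so $L^S(s,\rho)$ does not vanish at $n/2$. The factor $j=1$ in \eqref{eq:L} now gives the pole.
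\end{proof}

\section{Proofs of Theorems~\ref{thm:Line}, \ref{thm:Exact}, and \ref{thm:NoNilp}}\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Exact}]
Let $\pi$ have type $(a,b)$. By Propositions~\ref{prop:Wedge} and \ref{prop:Pole}, the condition on $\pi$ in (2) holds exactly when $H(\pi)$ is not orthogonal to $\bfC$. That condition depends only on the isomorphism class of $\pi$.

If it fails, then $\bfH[\pi]$ is orthogonal to $\bfC$. If it holds, consider the orthogonal complement of $\bfC\cap\bfH[\pi]$ in $\bfH[\pi]$. By \eqref{eq:C} this complement is orthogonal to $\bfC$, so it contains no $H(\pi')$ and is zero. Thus $\bfC$ is the sum of $\bfH^0\om$ and those $\bfH[\pi]$ for which the condition holds. This proves that (1) and (2) are equivalent.

Residual finiteness follows from (1) and Lemma~\ref{lem:Div}. Linearity follows from (1) by \cite[Thm.~2.16 and Rem.~1.3]{ST}.
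\end{proof}

For the other two theorems we use the description of the cohomology of Picard modular surfaces. It is usually stated for the similitude group, whose Shimura varieties have the same connected components up to finite covers.

\begin{thm}[Rogawski \cite{Rogawski}, Blasius--Rogawski \cite{BR}]\label{thm:BR}
Let $n=2$, let $\pi$ have type $(1,1)$, and let $\Pi$ be its base change to $\GL_3(\bbA_E)$.
\begin{enumerate}
\item The representation $\Pi$ is an isobaric sum of unitary cuspidal representations, and the summands of rank one are trivial on $\bbA^\times$. Its parameter at $\tau_1$ is $z/\conj z\oplus1\oplus\conj z/z$. The multiplicity of $\pi_f$ in $\bfH^2$ is the rank of the summand whose parameter at $\tau_1$ contains the trivial character.
\item If $\pi$ is involved in the class of a divisor, then this multiplicity is one.
\item If $\Pi$ is cuspidal and $\pi_f^K\neq0$, then over some number field $H^2_{\text{\rm\'et}}(S(K),\conj{\bbQ}_\ell)$ has a subquotient isomorphic, up to duality and twisting by a character, to the three-dimensional Galois representation attached to $\Pi$.
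\end{enumerate}
\end{thm}

Part (2) reflects the fact that the Galois representation on the multiplicity space is irreducible with distinct Hodge--Tate weights. It can therefore contain a Tate class only if it is a line.

\begin{proof}[Proof of Theorem~\ref{thm:Line}]
For $n\ge3$ this is contained in \cite[Thm.~1.2 and Rem.~1.3]{ST}. Let $n=2$ and let $\pi$ be involved in $\phi$. Then $\pi$ has type $(1,1)$, and $\phi$ is a divisor class because $X$ is projective. By Theorem~\ref{thm:BR}, the base change of $\pi$ is $\chi\boxplus\Pi'$. Here $\chi$ is a Hecke character that is trivial on $\bbA^\times$ and at $\tau_1$, and $\Pi'$ is a sum of unitary cuspidal representations. Thus
\[
L^S(s,\pi\times\chi^{-1})=\zeta_E^S(s)\,L^S(s,\Pi'\otimes\chi^{-1}).
\]
The second factor does not vanish at $s=1$ \cite{JS}, so there is a pole at $s=1=n/2$. Now apply Theorem~\ref{thm:Exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NoNilp}]
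Choose distinct finite places $v_1,v_2$ of $F$ that split in $E$, with $v_1$ of odd residue characteristic, and a prime $\ell$ lying below neither. By the limit multiplicity theorem \cite{Clozel,Shin}, there is an automorphic $\pi$ whose archimedean component is the discrete series $A(1,1)$, with $\pi_{v_1}$ supercuspidal and $\pi_{v_2}$ a twist of the Steinberg representation. Its base change is cuspidal. Let $r$ be the associated representation of $\Gal(\conj{\bbQ}/E)$. By local-global compatibility \cite{TY}, $r$ is irreducible on a decomposition group above $v_1$, with finite projective image there. Its monodromy operator above $v_2$ is a regular nilpotent.

We claim that the Zariski closure $H$ of the projective image of $r$ is $\PGL_3$. It is reductive and its Lie algebra contains a regular nilpotent, so its identity component is $\SO_3$ or $\PGL_3$. In the first case $H=\SO_3$, since $\SO_3$ is its own normalizer. The decomposition group above $v_1$ would then map onto a finite solvable irreducible subgroup of $\SO_3$, that is, onto $A_4$ or $S_4$. These groups have no nontrivial normal subgroup of odd order, so wild inertia would act trivially. The image would then be metacyclic, which $A_4$ and $S_4$ are not. This proves the claim.

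By Theorem~\ref{thm:BR}(3), there is a torsion-free finite index subgroup $\Gam$ of the given lattice such that a twist $r'$ of $r$ or its dual is, over some number field, a subquotient of $H^2_{\text{\'et}}(X,\conj{\bbQ}_\ell)$, where $X=\Gam\bs\bbB^2$. The classes in $H^2(X,\bbQ)$ that become sums of cup products on some finite cover form a subspace. By Lemma~\ref{lem:Nilp} it is enough to show that this subspace is proper.

Suppose it is not. Then on a single finite cover $Y$, all of $H^2(X,\bbQ)$ lies in the image of $\bigwedge^2H^1(Y,\bbQ)$. The cover is defined over a number field $k$. After enlarging $k$, the representation $r'$ of $\Gal(\conj{\bbQ}/k)$ is a subquotient of $\bigwedge^2U$, where $U=H^1_{\text{\'et}}(Y,\conj{\bbQ}_\ell)$. Let $M\subseteq\GL(U)$ be the Zariski closure of the Galois image. Then $r'$ extends to an algebraic representation of $M$, and the claim shows that the induced map $M\to\PGL_3$ is onto.

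Now $U$ is the first cohomology of the Albanese variety of $Y$. By the semistable reduction theorem \cite[Exp.~IX]{SGA7}, every $u$ in some open subgroup of an inertia group above $v_2$ satisfies $(u-1)^2=0$ on $U$. We may choose such a $u$ whose image in $\PGL_3$ is a regular unipotent. Then $N=\log u\in\mathrm{Lie}(M)$ has $N^2=0$, so $\ad(N)^3=0$. The same relation must hold for the image of $N$ in $\mathfrak{pgl}_3$. But a regular nilpotent of $\mathfrak{pgl}_3$ has $\ad^4\neq0$, a contradiction.
\end{proof}

\section{Fibered ball quotients}\label{sec:Fibered}

We start with a criterion that uses no arithmetic. Lefschetz fibrations on ball quotients were used in a similar way by Kapovich \cite{Kapovich} to study normal subgroups.

\begin{prop}\label{prop:Fibration}
Let $Y=\Gam\bs\bbB^2$ be smooth and compact, and let $Y\to B$ be a holomorphic map with connected fibers onto a curve of genus at least two. Suppose that the singular fibers are reduced and nodal, and that each node disconnects its fiber. Then every class in $H^2(Y,\bbQ)$ that has degree zero on all components of fibers lies in $\calD(\Gam)$.
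\end{prop}

\begin{proof}
Let $\Sigma=\pi_1(B)$, let $R$ be the kernel of $\Gam\to\Sigma$, and let $C$ be a smooth fiber, of genus $g$. The aspherical manifold $R\bs\bbB^2$ is a Lefschetz fibration over the universal cover of $B$. Up to homotopy it is obtained from $C$ by attaching a two-cell along a vanishing cycle for each node. These cycles separate $C$. Hence $H_1(R,\bbZ)=H_1(C,\bbZ)=\bbZ^{2g}$, and $H_2(R,\bbZ)$ is spanned by the components of the fibers. A class as in the statement therefore restricts to zero on $R$.

Set $\Lam=\Gam/[R,R]$, an extension of $\Sigma$ by $\bbZ^{2g}$. Since $\Sigma$ has cohomological dimension two, the Hochschild--Serre spectral sequence gives an exact sequence
\[
H^2(\Sigma,\bbQ)\lra\ker\big(H^2(\Gam,\bbQ)\to H^2(R,\bbQ)\big)\lra H^1\big(\Sigma,H^1(R,\bbQ)\big)\lra0.
\]
The corresponding sequence for $\Lam$ maps to this one and has the same outer terms. So every class that vanishes on $R$ is pulled back from $\Lam$, and Lemma~\ref{lem:Div} completes the proof.
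\end{proof}

Our examples are commensurable with a surface of Hirzebruch \cite{Hirzebruch}. The smallest of them is one of its quotients; such quotients were studied by Ishida \cite{Ishida}.

\begin{proof}[Proof of Theorem~\ref{thm:Fibered}]
Let $P=\conj{M}_{0,5}$, with marked points $(0,1,t,\infty,x)$ and boundary curves $D_{ij}$. The orbifold given by weight $5$ on all ten boundary curves is $\Gam_0\bs\bbB^2$ for a cocompact arithmetic lattice $\Gam_0$ of simple type. It is the Deligne--Mostow quotient with all five weights equal to $2/5$ \cite{DM}. Write $m_{ij}$ for a meridian of $D_{ij}$.

Forgetting $x$ gives a map $P\to\bbP^1$ with four sections $D_{i5}$ and three singular fibers $D_{ij}+D_{kl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. It induces a surjection $f$ from $\Gam_0$ onto the $(5,5,5)$ triangle group $\Delta$. Let $\kappa:\Gam_0\to\bbZ/5$ be the character of the cover
\[
y^5=x(x-1)(x-t).
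\]
Its values on the meridians of the four sections are $1,1,1,2$. For a torsion-free subgroup $\Sigma<\Delta$ of finite index $\iota$, define
\[
\Gam_\Sigma=\ker(\kappa)\cap f^{-1}(\Sigma).
\]
This group has index $5\iota$ in $\Gam_0$ and maps onto $\Sigma$.

We first check that $\Gam_\Sigma$ is torsion-free. Each torsion element of $\Gam_0$ is conjugate into the local group $(\bbZ/5)^2$ at a crossing of two boundary curves. At a crossing on $D_{i5}$, the kernel of $f$ on the local group is generated by $m_{i5}$. At $D_{ij}\cap D_{kl}$ it is generated by $m_{ij}m_{kl}^{-1}$. This element is represented by a loop in a smooth fiber around two of the four punctures, so $\kappa$ takes the value $\pm2$ on it. In both cases $\kappa$ is injective on the kernel, as required.

Thus $Y=\Gam_\Sigma\bs\bbB^2$ is a smooth surface, fibered over $B=\Sigma\bs\bbB^1$. A general fiber is a cyclic quintic cover of $\bbP^1$ with four branch points, so it has genus $4$. Near a node, $P\to\bbP^1$ has the form $(u,v)\mapsto uv$. Local coordinates on $Y$ and $B$ are $(u^{1/5},v^{1/5})$ and $(uv)^{1/5}$, so the fibers of $Y\to B$ are reduced and nodal. Each node of $P\to\bbP^1$ has $5\iota/25$ preimages in $Y$, one over each of the $\iota/5$ corresponding points of $B$. Hence there are $3\iota/5$ singular fibers, each with one node. The two components of such a fiber are cyclic quintic covers of $\bbP^1$ with three branch points, so they have genus $2$, and the node separates them.

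Proposition~\ref{prop:Fibration} and Lemma~\ref{lem:Div} now give residual finiteness for all transcendental classes. Since $e(B)=-2\iota/5$, the Euler number of $Y$ is
\[
e(Y)=(-6)(-2\iota/5)+3\iota/5=3\iota.
\]
As $c_1^2=3c_2$, we get $\chi(\mathcal O_Y)=\iota$. The irregularity is at least the genus of $B$, so $h^{2,0}(Y)\ge\iota+1$.

To obtain noncongruence examples, fix $\Sigma_0$ and take $\Sigma$ normal in $\Sigma_0$ with quotient the alternating group $A_k$. Then $\Gam_{\Sigma_0}/\Gam_\Sigma\cong A_k$. For large $k$ this group is not a subquotient of $\GL_3$ over any finite field, so $\Gam_\Sigma$ contains no congruence subgroup.

Finally, let $\Sigma$ be the kernel of the map $\Delta\to\bbZ/5$ sending the standard generators to $1,1,3$. Then $\iota=5$, so $e(Y)=15$ and $h^{2,0}(Y)\ge6$. There are three singular fibers, and their six components are the full preimages of the curves $D_{ij}$ with $i,j\le4$. The classes of all fiber components therefore lie in the pullback $J\subseteq H^2(Y,\bbQ)$ of $H^2(P,\bbQ)$. The intersection form is nondegenerate on $J$, so
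\[
H^2(Y,\bbQ)=J\oplus J^\perp,
\]
and $J^\perp\subseteq\calD(\Gam_\Sigma)$ by Proposition~\ref{prop:Fibration}.

The fiber classes $c_1,\dots,c_5$ of the five forgetful maps on $P$ satisfy $c_i\cdot c_j=1-\delta_{ij}$. This matrix is nonsingular, so they form a basis of $H^2(P,\bbQ)$. Each $c_i$ is pulled back from a triangle group, which is virtually a surface group. Lemma~\ref{lem:Div} gives $J\subseteq\calD(\Gam_\Sigma)$. Hence every class in $H^2(\Gam_\Sigma,\bbZ)$ is virtually divisible, and the theorem follows.
\end{proof}

\end{document}
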